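\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}

\def\I{\mathsf{i}}
\def\Sh{\mathsf{S}}
\def\K{\mathbb{K}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title[Refined $\widehat Z$ invariants and $q$-difference equations]{Refined $\widehat Z$ invariants of Seifert homology spheres and their $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimal order of a $q$-difference equation satisfied by the refined $\widehat Z$ invariant is determined for every Seifert homology sphere. For all Brieskorn spheres it is proved to be the dimension of the skein module, as observed in examples by Pei, and each flat $\mathrm{SL}_2(\mathbb C)$ connection is shown to give an explicit root of the limit of the equation at $q=t=1$.
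\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quantum invariants of a three-manifold are built from representation theory, while its flat connections are read off from the fundamental group. Many problems in quantum topology ask how the former remember the latter.

For knots this question has a standard form. The colored Jones polynomials satisfy a linear $q$-difference equation in the color \cite{GL05}. The AJ conjecture \cite{Gar04,Guk05} proposes that the minimal such equation degenerates at $q=1$ to the $A$-polynomial, which describes flat $\mathrm{SL}_2(\mathbb C)$ connections on the knot complement. Much of the difficulty lies in minimality. Creative telescoping \cite{WZ92} produces some equation from a $q$-hypergeometric formula, but it does not tell whether a shorter one exists.

A closed three-manifold has no color. Its character variety is quantized instead by the Kauffman bracket skein module, a finite-dimensional vector space \cite{GJS23}. For Brieskorn spheres, Detcherry, Kalfagianni and Sikora \cite{DKS24} proved that its dimension is the number of $\mathrm{SL}_2(\mathbb C)$ characters. A different quantum invariant is the series $\widehat Z(q)$ of Gukov, Pei, Putrov and Vafa \cite{GPPV20}. For Seifert homology spheres it is built from false theta functions, whose relation to flat connections goes back to Lawrence and Zagier \cite{LZ99}; see also \cite{GM21,AnM22}. This series depends on $q$ alone, so there is no variable in which to write a difference equation.

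Pei \cite{Pei26} recently supplied such a variable. He defined a topological invariant $\widehat Z(q,t)$ of negative-definite plumbed manifolds, in which $t$ is the Macdonald parameter of refined Chern--Simons theory \cite{AS15}, up to a factor $q$. He found that it satisfies $q$-difference equations in $t$. In the examples he examined, their order is the dimension of the skein module, and their classical limit contains the character variety \cite[Sections 1.7 and 5.3]{Pei26}. This suggests an analogue of the AJ conjecture for closed manifolds.

Below we determine the order for all Seifert homology spheres. In particular, Pei's observation on the order holds for every Brieskorn sphere.

\subsection{Main statement}
Let $r\geq3$, let $p_1,\dots,p_r\geq2$ be pairwise coprime, and put $P=p_1\cdots p_r$. Orient $Y=\Sigma(p_1,\dots,p_r)$ as the boundary of a negative-definite plumbing. Since $Y$ is a homology sphere, there is a single series $\widehat Z(q,t)$. For $J\subset\{1,\dots,r\}$ define
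\begin{align}\label{eq:R}
\mu_J=2^{1-r}\prod_{i\in J}(p_i-1)\prod_{i\notin J}(p_i+1),
\qquad
R=1+\sum_{|J|\geq3}\Big\lfloor\frac{|J|-1}{2}\Big\rfloor\mu_J .
\end{align}

\begin{theorem}\label{thm:main}
The smallest $N$ for which there is a nontrivial equation
\begin{align}\label{eq:main}
\sum_{l=0}^N a_l(q,t)\,\widehat Z(q,q^lt)=0,\qquad a_l\in\mathbb Q[q,t],
\end{align}
is $N=R$.
\end{theorem}

For $r=3$ we have $R=1+\frac14(p_1-1)(p_2-1)(p_3-1)$, which is the number of characters of $\pi_1(Y)$. The theorem of \cite{DKS24} quoted above therefore gives the following.

\begin{corollary}
For every Brieskorn sphere, the minimal order of \eqref{eq:main} equals the dimension of the Kauffman bracket skein module over $\mathbb Q(A)$.
\end{corollary}

The characters can also be seen in the equation itself. Let $r=3$, choose integers $\beta_i$ with $\sum\beta_i/p_i=-1/P$, and write
\[
\pi_1(Y)=\langle B_1,B_2,B_3,B_0\mid B_0\text{ central},\ B_i^{p_i}B_0^{\beta_i}=1,\ B_1B_2B_3=1\rangle .
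\]
The irreducible characters are those of the representations $\rho_n$ with $\rho_n(B_0)=(-1)^n$ and $\tr\rho_n(B_i)=2\cos(\pi n\beta_i/p_i)$, where $n$ is an integer divisible by none of the $p_i$. The nonzero number
\begin{align}\label{eq:yrho}
y_\rho=(-1)^{n+1}\big(\tr\rho_n([B_1,B_2])-2\big)\prod_{i=1}^3\frac{\sin(\pi n/p_i)}{\sin(\pi n\beta_i/p_i)}
\end{align}
depends only on the character $\rho$ of $\rho_n$.

Let $\tilde a_0,\dots,\tilde a_R\in\mathbb Q[q,t]$ be the coefficients of a minimal equation for the normalized series $\widehat Z(q,t)/(qt;q)_\infty$. Expand
\[
\tilde a_l(e^{-h},e^{-hk})=h^d\alpha_l(k)+O(h^{d+1}),
\]
with $d$ chosen so that the polynomials $\alpha_l(k)$ are not all zero.

\begin{theorem}\label{thm:classical}
For every Brieskorn sphere, the polynomial $\sum_l\alpha_l(k)y^l$ vanishes at $y=0$ and at $y=y_\rho$ for each irreducible character $\rho$. If the $y_\rho$ are distinct, it equals $\alpha_R(k)\,y\prod_\rho(y-y_\rho)$.
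\end{theorem}

Theorem~\ref{thm:classical} concerns the limit $q\to1$ along $t=q^k$. We make no claim about the classical curve at fixed $t\neq1$, or about its periods.

\subsection{Main idea of the proof}
After integrating out the legs of the plumbing graph, $\widehat Z(q,q^{m-1})$ becomes the Gaussian integral of a function $F_m$ of one variable. For integer $m$ this function is rational. Its poles lie on $2P$ strings whose length grows with $|m|$.

The orders of $F_m$ along these strings are prescribed by $r$ commuting involutions. Moreover, $F_m$ is even under a reflection, and this cancels about half of the polar data. For $m\geq1$ only $R$ obstructions to exactness remain, so any $R+1$ of the $F_m$ have an exact linear combination.

It is not yet clear that the coefficients of this combination are rational in $q^m$. For that we show that its primitive satisfies the same local conditions as $F_m$. A count of zeros and poles on $\mathbb P^1$ then describes the primitive by a number of parameters that does not grow with $m$. The resulting linear system has a solution for infinitely many $t$, hence for all $t$.

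Minimality is proved at negative $m$. There the local conditions are dual, and they give $R$ solutions of any equation for $\widehat Z$. A linear relation among these solutions would force a false theta function to have a convergent expansion at $q=1$, which is impossible.

The description of the legs uses Chalykh's Baker--Akhiezer function \cite{Cha02} and the contour shift of Chalykh and Etingof \cite{CE13}. Summing polar parts along an orbit is the method of discrete residues, as in \cite{CS12}.

\subsection{Outline of the article}
Sec.~\ref{sec:invariant} recalls the invariant and reduces it to one variable. Sec.~\ref{sec:legs} describes $F_m$ for integer $m$. The inequality $N\leq R$ in Theorem~\ref{thm:main} is proved in Sec.~\ref{sec:upper}, and the inequality $N\geq R$ in Sec.~\ref{sec:lower}. Sec.~\ref{sec:classical} contains the proof of Theorem~\ref{thm:classical}. The appendix checks both theorems for $\Sigma(2,3,7)$.

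\subsection{Beyond Brieskorn spheres}
For $r\geq4$ the character variety has components of positive dimension. Writing $p_i+1=(p_i-1)+2$ in \eqref{eq:R} gives
\[
R=1+\sum_{|T|\geq3}\big((|T|-3)2^{|T|-2}+1\big)\cdot2^{1-|T|}\prod_{i\in T}(p_i-1).
\]
The second factor counts the components on which exactly the fibers in $T$ have non-central holonomy. The first factor is the middle Betti number of such a component; see \cite{BY96,AM20}. So $R-1$ is the rank of the degree zero part of the Floer cohomology of Abouzaid and Manolescu \cite{AM20}. For instance, $R=54$ for $\Sigma(2,3,5,7)$. This interpretation is not used below, and we do not compute the skein module for $r\geq4$.

\section{The refined invariant}\label{sec:invariant}

\subsection{Definition}
The plumbing graph of $Y$ is a star. It has a central vertex $0$ of weight $-b_0$ and $r$ legs whose vertices have weights at most $-2$. Let $M$ be its linking matrix and $Q=-M^{-1}$. Let $d_v$ be the degree of the vertex $v$, and put $\tilde d=(d_v-2)_v$.

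Let $-C_i$ be the block of $M$ belonging to the $i$-th leg, and let $e_i$ be the basis vector of the vertex of this leg next to the center. Then $\det C_i=p_i$, and $C_i^{-1}e_i$ has positive entries in $p_i^{-1}\mathbb Z$. Its entry at the leaf is $1/p_i$. The number $c_i=(e_i,C_i^{-1}e_i)$ has denominator exactly $p_i$, and
\begin{align}\label{eq:euler}
b_0-\sum_ic_i=\frac1P .
\end{align}

Write $(x)_n=(x;q)_n$. The vertex and edge factors of \cite[(1.4), (2.10)]{Pei26} are
\begin{align}
\Phi(x)&=\frac{(x/t)_\infty}{(1-x)(qtx)_\infty},\notag\\
K(x,x')&=\frac{(x/t)_\infty(qx')_\infty}{(qtx)_\infty(qtx')_\infty}\sum_{a\geq0}\frac{(qt)_a(qtx')_a}{(q)_a(qx')_a}\Big(\frac xt\Big)^a
=\frac{(qx')_\infty}{(qtx')_\infty}\sum_{a\geq0}\frac{(1/t)_a(x'/t)_a}{(q)_a(qx')_a}(qtx)^a .\label{eq:K}
\end{align}
The last equality is Heine's transformation \cite[(III.3)]{GR04}. The function $K$ is symmetric \cite[(1.5)]{Pei26}. Define $g_{\mathbf n}\in\mathbb Q(q)[t^{\pm1}]$ by
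\[
\sum_{\mathbf n}g_{\mathbf n}x^{\mathbf n}=\prod_v(1-x_v)^{2-d_v}\Phi(x_v)^{1-d_v}\prod_{\text{edges }vv'}K(x_v,x_{v'}).
\]
Taking the constant term in \cite[(1.2)]{Pei26} gives $\widehat Z=\pm q^\Delta Z$, where $\Delta\in\mathbb Q$ and
\begin{align}\label{eq:Z}
Z(q,t)=\sum_{\mathbf n}g_{\mathbf n}\,q^{(\mathbf n,Q\mathbf n)}(qt)^{(\tilde d,Q\mathbf n)} .
\end{align}
This series has integer coefficients and integer exponents, and it converges for $0<|q|<1$ and $t\neq0$ \cite[Theorem 1]{Pei26}. From now on we work with $Z$.

\subsection{Reduction to one variable}

\begin{convention}
Put $q=e^{-h}$ and $t=q^{m-1}$, with $h>0$ and $m$ real unless stated otherwise. Let $\K=\mathbb C(q^{1/4P})$ and $\tau=t^{1/2P}$. For each vertex put $z_v=e^{\I\theta_v}$. At the center we drop the index and also use
\[
u=e^{\I\theta/P},\qquad u_i=e^{\I\theta/p_i},\qquad z=u^P .
\]
Functions of $u$ are also written as functions of $\theta$.
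\end{convention}

Consider $\mathcal I_m=\prod_vz_v^{m\tilde d_v}\sum_{\mathbf n}g_{\mathbf n}\prod_vz_v^{2n_v}$, which converges when all $\operatorname{Im}\theta_v$ are large. The normalized integral of $\prod z_v^{\ell_v}$ against $e^{(\theta,M\theta)/h}$ is $q^{(\ell,Q\ell)/4}$. So the integral of $\mathcal I_m$ over horizontal lines is $Z$ times a power of $q$.

Integrate over the legs only. If $\ell_i$ is the restriction of $\ell$ to the $i$-th leg, the monomial $\prod z_v^{\ell_v}$ becomes a constant multiple of
\begin{align}\label{eq:monomial}
e^{-\theta^2/Ph}\;q^{\frac14\sum_i(\ell_i,C_i^{-1}\ell_i)}\;z^{\ell_0+\sum_i(e_i,C_i^{-1}\ell_i)} .
\end{align}
By positivity of $C_i^{-1}e_i$, each power of $u$ receives finitely many contributions. After removing the Gaussian and rescaling, we obtain
\begin{align}\label{eq:F}
F_m(u)=q^{-m^2\nu^2/4P}u^{m\nu}\Big(1+\sum_{a\geq1}\varphi_a\,u^{2a}\Big),\qquad \nu=P\Big(r-2-\sum_i\frac1{p_i}\Big)\in\mathbb Z .
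\end{align}
The coefficients $\varphi_a\in\K[\tau^{\pm1}]$ depend on $m$ only through $\tau$, and the series converges for small $u$.

Define the linear maps
\begin{align}\label{eq:LS}
\cL(u^a)=q^{a^2/4P},\qquad (\Sh G)(u)=q^{-1/4P}\,u\,G(q^{-1/2P}u).
\end{align}
We apply $\cL$ termwise to convergent expansions at $u=0$. For large $C$,
\begin{align}\label{eq:LF}
Z(q,q^{m-1})=\cL(F_m)=\frac1{\sqrt{\pi Ph}}\int_{\mathbb R+\I C}e^{-\theta^2/Ph}F_m\,d\theta .
\end{align}
Checking on monomials gives $\cL\circ\Sh=\cL$. Since $\Sh$ raises the order at $u=0$ by one, $\Sh-1$ is injective and preserves this order.

\section{The integrand at integer parameters}\label{sec:legs}

In this section $m$ is an integer. Put $k=m-1$ if $m\geq1$, and $k=-m$ if $m\leq0$. Define
\[
\phi=\prod_{0<|j|\leq k}\big(q^{j/2}z-q^{-j/2}z^{-1}\big),\qquad
W=\begin{cases}(z^{-1}-z)^{2-r}\phi^{1-r},&m\geq1,\\ \phi^{-1},&m\leq0.\end{cases}
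\]
The function $\phi$ is even and $\pi$-periodic in $\theta$. Its zeros are simple and lie at $\pi n+\I hj/2$ with $n\in\mathbb Z$ and $0<|j|\leq k$.

\begin{proposition}\label{prop:legs}
Up to a power of $q^{1/4P}$, we have $F_m=Wf_1\cdots f_r$. Here $f_i\in\K[u_i^{\pm1}]$ has lowest term $u_i^{-(kp_i+m)}$. It is odd in $\theta$ for $m\geq1$ and even for $m\leq0$, and
\begin{align}\label{eq:qi}
e^{\pi\I c_inj}f_i(\pi n+\I hj/2)=e^{-\pi\I c_inj}f_i(\pi n-\I hj/2),\qquad n\in\mathbb Z,\ |j|\leq k .
\end{align}
In particular, $F_m\in\K(u)$ and $F_m(1/u)=F_m(u)$.
\end{proposition}

We first describe the edge factor, and then integrate along a leg one vertex at a time. Call an entire function \emph{quasi-invariant} if it takes equal values at $\pi n\pm\I hj/2$ for all $n\in\mathbb Z$ and $1\leq j\leq k$. Such functions form an algebra, which contains $e^{b\theta^2/h}$ for $b\in\mathbb Z$. Condition \eqref{eq:qi} says that $e^{c_i\theta^2/h}f_i$ is quasi-invariant.

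\subsection{The edge factor}
Let $\Phi_k,K_k$ be the values of $\Phi,K$ at $t=q^k$. Then $\phi=z^{-2k}\Phi_k(z^2)$. Put $\{a\}=q^{a/2}-q^{-a/2}$, $\{a\}!=\{1\}\cdots\{a\}$ and $[a]=q^{a/2}z'-q^{-a/2}/z'$. The second series in \eqref{eq:K} terminates, and $\kappa(z,z')=(zz')^{-k}K_k(z^2,z'^2)$ equals
\begin{align}\label{eq:kappa}
(-1)^kq^{k(k+1)/4}\sum_{a=0}^k\frac{(-1)^a\{k\}!}{\{a\}!\,\{k-a\}!}\,z^{2a-k}\prod_{l=k-a+1}^k[-l]\prod_{l=a+1}^k[l].
\end{align}
The substitution $a\mapsto k-a$ shows that $\kappa(1/z,1/z')=\kappa(z,z')$. For $1\leq j\leq k$, formula \eqref{eq:kappa} shows that $z^j\kappa(z,\pm q^{j/2})$ is a constant multiple of
\[
\sum_{a=0}^{k-j}\frac{z^{2a+j-k}}{\{a\}!\,\{a+j\}!\,\{k-a\}!\,\{k-j-a\}!}.
\]
This sum is invariant under $z\mapsto1/z$, by the substitution $a\mapsto k-j-a$. Hence
\begin{align}\label{eq:kappaqi}
z^j\kappa(z,\pm q^{j/2})=z^{-j}\kappa(z,\pm q^{-j/2}).
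\end{align}
Consequently $\psi(\theta,\theta')=e^{2\theta\theta'/h}\kappa(z,z')$ is symmetric, quasi-invariant in each variable, and satisfies $\psi(-\theta,-\theta')=\psi(\theta,\theta')$. It is the Baker--Akhiezer function of type $A_1$ from \cite{Cha02}.

For $m\geq1$ we thus have
\[
\mathcal I_m=\prod_v(z_v^{-1}-z_v)^{2-d_v}\phi(z_v)^{1-d_v}\prod_{vv'}\kappa(z_v,z_{v'}).
\]
For $m\leq0$ we have $t=q^{-k-1}$, and the first series in \eqref{eq:K} terminates. It gives
\[
K=\frac{K_k(x,x')}{(q^{-k}x)_{2k+1}(q^{-k}x')_{2k+1}},\qquad \Phi=\frac1{(1-x)^2\Phi_k},
\]
and therefore $\mathcal I_m=\prod_v\phi(z_v)^{-1}\prod_{vv'}\kappa(z_v,z_{v'})$.

\subsection{Integration along a leg}
In both cases the center contributes $W$, and each vertex of a leg contributes $1/\phi$. The leaf carries an additional factor, which is $(z^{-1}-z)\phi$ for $m\geq1$ and $1$ for $m\leq0$. Starting from this factor, each vertex of weight $-b$ performs the transformation
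\begin{align}\label{eq:step}
g\longmapsto g'(\theta')=\int_{\mathbb R+\I C}e^{-b\theta^2/h}g(\theta)\,\psi(\theta,\theta')\frac{d\theta}{\phi(\theta)},\qquad C>hk/2 .
\end{align}
We claim that at every stage $g$ is quasi-invariant, has the parity stated in Proposition~\ref{prop:legs}, and equals $e^{c\theta^2/h}f$. Here $0\leq c<1$ has denominator $p$, and $f$ is a trigonometric polynomial with frequencies in $p^{-1}\mathbb Z$ of absolute value at most $k+m/p$. This holds at the start, with $c=0$ and $p=1$.

Assume it holds for $g$. Then $g'$ is quasi-invariant, because $\psi$ is so in $\theta'$. The numerator in \eqref{eq:step} is quasi-invariant in $\theta$, while $\phi'$ takes opposite values at $\pi n\pm\I hj/2$. So the residues cancel in pairs, and the contour can be moved to $\mathbb R-\I C$. The substitution $\theta\mapsto-\theta$ now shows that $g'$ has the parity of $g$.

On the original contour, $f\kappa/\phi$ expands in frequencies $\lambda\geq-m/p$ with respect to $\theta$. The Gaussian integral sends $e^{\I\lambda\theta}$ to a multiple of $e^{c'\theta'^2/h+\I c'\lambda\theta'}$, where
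\[
c'=\frac1{b-c}=\frac p{p'},\qquad p'=(b-c)p .
\]
The frequencies of $\kappa$ in $\theta'$ are integers in $[-k,k]$. Hence $e^{-c'\theta'^2/h}g'$ has frequencies in $p'^{-1}\mathbb Z$ that are at least $-k-m/p'$. By parity they are also at most $k+m/p'$. This proves the claim.

At the end of the $i$-th leg we have $c=c_i$. Applying \eqref{eq:monomial} to this leg alone shows that the lowest frequency occurs, and that $f$ has coefficients in $\K$ once its lowest coefficient is scaled to $1$. Proposition~\ref{prop:legs} is proved.

\subsection{Local conditions}
Let $\zeta=e^{\pi\I/P}$. We call the points $u=\zeta^nq^{j/2P}$, with $n\in\mathbb Z/2P$ and $j\in\mathbb Z$, the \emph{grid}. Let $V$ be the space of $\K$-valued functions on $\mathbb Z/2P$. For $G\in\K(u)$ define $G^{[j]}\in V((\eta))$ by
\begin{align}\label{eq:germ}
G^{[j]}(n;\eta)=(\Sh^{-j}G)(\zeta^ne^{\I\eta/P})=\zeta^{-nj}q^{-j^2/4P}e^{-\I j\eta/P}\,G\big(\theta=\pi n+\I hj/2+\eta\big).
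\end{align}
Thus $((\Sh-1)G)^{[j]}=G^{[j-1]}-G^{[j]}$.

Let $\sigma_i$ be the involution of $\mathbb Z/2P$ that negates $n$ modulo $2p_i$ and fixes it modulo $2p_l$ for $l\neq i$. These involutions commute and preserve the parity of $n$. Their product is $n\mapsto-n$. Write $V=\bigoplus_JV_J$, where $\sigma_i$ acts on $V_J$ by $-1$ exactly when $i\in J$. A subscript $J$ will denote the component in $V_J$.

The element $\prod_{i\in T}\sigma_i$ has $2\prod_{i\notin T}p_i$ fixed points. The character formula therefore gives
\begin{align}\label{eq:dims}
\dim V_J=\mu_J,\qquad \sum_J(1-|J|)\mu_J=2P-\sum_i\Big(P-\frac P{p_i}\Big)=-\nu .
\end{align}
Put $(\iota G)(u)=G(1/u)$. Then $\iota\Sh\iota=\Sh^{-1}$, so
\begin{align}\label{eq:iota}
(\iota G)^{[j]}_J(\eta)=(-1)^{|J|}G_J^{[-j]}(-\eta).
\end{align}
Finally, define two lattices in $V((\eta))$:
\[
\Lambda^+=\bigoplus_J\eta^{1-|J|}V_J[[\eta]],\qquad \Lambda^-=\bigoplus_J\eta^{|J|-1}V_J[[\eta]] .
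\]

\begin{lemma}\label{lem:lattice}
Apart from $0$ and $\infty$, the poles of $F_m$ are grid points with $|j|\leq k$. For $|j|\leq k$ we have $F_m^{[j]}\in\Lambda^+$ if $m\geq1$, and $F_m^{[j]}\in\Lambda^-$ if $m\leq0$.
\end{lemma}

\begin{proof}
The first statement follows from the form of $W$. By \eqref{eq:euler},
\[
F_m^{[j]}=w\prod_i\Big(e^{\pi\I c_inj}f_i(\pi n+\I hj/2+\eta)\Big),
\]
where $w$ depends on $n$ only through its parity. The $i$-th factor depends on $n$ modulo $2p_i$, so among the involutions only $\sigma_i$ acts on it.

Let $|j|\leq k$. By \eqref{eq:qi} and the parity of $f_i$, the value of this factor at $\eta=0$ is odd in $n$ if $m\geq1$, and even if $m\leq0$. In the first case, the $J$-component of the product is divisible by $\eta^{r-|J|}$, and $w$ has a pole of order at most $r-1$. In the second case, it is divisible by $\eta^{|J|}$, and $w$ has at most a simple pole.
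\end{proof}

\subsection{The limit \texorpdfstring{$h\to0$}{h to 0}}
We use the following elementary fact twice.

\begin{lemma}\label{lem:exp}
Let $\omega\in\mathbb C^*$ with $\omega^2\neq1$. If a polynomial $g$ of degree less than $k$ satisfies $\omega^jg(j)=\omega^{-j}g(-j)$ for $|j|\leq k$, then $g=0$.
\end{lemma}

\begin{proof}
The sequence $\omega^jg(j)-\omega^{-j}g(-j)$ obeys a recurrence of order $2k$ with constant coefficients and has $2k+1$ consecutive zeros. So it vanishes identically. Since $\omega\neq\omega^{-1}$, this forces $g=0$.
\end{proof}

\begin{lemma}\label{lem:limit}
The coefficients of $f_i$ are holomorphic at $h=0$, and
\[
f_i|_{h=0}=(z^{-1}-z)^k(u_i^{-1}-u_i)^m .
\]
If $p_i\nmid n$, the Taylor series of $f_i(\pi n+\eta)$ in $(\eta,h)$ has no terms of total degree less than $k$.
\end{lemma}

\begin{proof}
Multiply $f_i$ by the power of $h$ that makes its coefficients holomorphic and not all zero at $h=0$. Suppose $p_i\nmid n$, and let $g(\eta,h)$ be the lowest homogeneous part at $\pi n$. By \eqref{eq:qi}, the nonzero polynomial $\xi\mapsto g(\I\xi/2,1)$ satisfies the identities of Lemma~\ref{lem:exp} with $\omega=e^{\pi\I c_in}$. So its degree is at least $k$.

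Thus the limit at $h=0$ vanishes to order at least $k$ at the $2p_i$-th roots of unity $u_i\neq\pm1$. If $m\geq1$ and $p_i\mid n$, then $f_i$ vanishes at the $2k+1$ points $\pi n+\I hj/2$, $|j|\leq k$, by the oddness found in the proof of Lemma~\ref{lem:lattice}. In that case the limit also vanishes to order at least $2k+1$ at $u_i=\pm1$.

In both cases we have found $2(kp_i+m)$ zeros, which is all that the degree allows. So the limit is a nonzero multiple of the stated function. Its lowest coefficient is then nonzero, which shows that no rescaling was needed.
\end{proof}

\section{Exact integrands vs difference equations}\label{sec:upper}

Call a rational function \emph{exact} if it lies in $(\Sh-1)\K(u)$. The aim of this section is the following statement.

\begin{proposition}\label{prop:upper}
An equation \eqref{eq:main} of order at most $R$ exists. Moreover, for any equation \eqref{eq:main} there are $g_0,\dots,g_{P-1}\in\K(\tau)(z)$ such that
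\begin{align}\label{eq:cert}
\sum_{l=0}^Na_l(q,t)F_{m+l}=(\Sh-1)\sum_{a=0}^{P-1}g_a\,\Sh^aF_m .
\end{align}
\end{proposition}

Here \eqref{eq:cert} is divided by $q^{-m^2\nu^2/4P}u^{m\nu}$ and read as an identity in $\K(\tau)((u))$.

We first count the obstructions to exactness at integers $m\geq1$. We then bound the complexity of the primitive uniformly in $m$, and finally pass to arbitrary $t$.

\subsection{Obstructions to exactness}
Let $H\in\K(u)$ have poles only at $0$, $\infty$ and on the grid. Define $\res H\in V((\eta))/V[[\eta]]$ as the sum over $j$ of the polar parts of $H^{[j]}$. It vanishes if $H$ is exact.

\begin{lemma}\label{lem:reduction}
We have $\res H=0$ if and only if $\cL(H)\in\K$. In this case
\[
H=\cL(H)+(\Sh-1)G
\]
for a unique $G\in\K(u)$. The poles of $G$ lie at $0$, $\infty$ and on the grid, and the polar part of $G^{[j]}$ is that of $-\sum_{j'\leq j}H^{[j']}$.
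\end{lemma}

\begin{proof}
If $\res H=0$, only finitely many of the prescribed polar parts are nonzero. Let $G_1$ have these polar parts and no others away from $0,\infty$. Then $H-(\Sh-1)G_1$ is a Laurent polynomial. By \eqref{eq:LS}, each $u^a$ is congruent to $q^{a^2/4P}$ modulo $(\Sh-1)\K[u^{\pm1}]$. So $H$ is a constant plus an exact function. Applying $\cL$ identifies the constant, and $G$ is unique because $\Sh-1$ is injective.

For general $H$, let $H_0$ vanish at infinity and have poles only at the points $\zeta^n$, with polar parts $\res H$. Then $\cL(H)-\cL(H_0)\in\K$ by the first part. We have $H_0=\sum_{a\geq0}\chi(a)u^a$ for a quasi-polynomial $\chi$ over $\K$.

Suppose that $\cL(H_0)=\sum_a\chi(a)q^{a^2/4P}$ lies in $\K$. After clearing denominators, this sum is a polynomial in $q^{1/4P}$, and the $\chi(a)$ are polynomials of bounded degree. For large $a$, different summands involve disjoint sets of powers. Hence $\chi(a)=0$ for all large $a$, and $H_0=0$.
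\end{proof}

If $\iota H=H$, then \eqref{eq:iota} shows that
\begin{align}\label{eq:parity}
(\res H)_J\ \text{ contains only powers }\eta^{-a}\text{ with }a\equiv|J|\pmod2 .
\end{align}
For $H=F_m$ with $m\geq1$, Lemma~\ref{lem:lattice} also gives $1\leq a\leq|J|-1$. This leaves $\lfloor(|J|-1)/2\rfloor$ exponents if $|J|\geq3$, and none otherwise. So all $\res F_m$, $m\geq1$, lie in one space of dimension $R-1$. Together with Lemma~\ref{lem:reduction}, this proves the following.

\begin{corollary}\label{cor:exact}
Any $R+1$ of the functions $F_m$, $m\geq1$, have a nontrivial $\K$-linear combination that is exact. A combination $H$ of these functions is exact whenever $\cL(H)=0$.
\end{corollary}

\subsection{A uniform bound on the primitive}

\begin{lemma}\label{lem:bounded}
Fix $N$. There are a constant $C$ and a polynomial $D\in\K[\tau^{\pm1}][z]$, with $D(0)$ a monomial in $\tau$, with the following property. Let $m$ be a sufficiently large integer, and suppose that $H=\sum_{l=0}^Na_lF_{m+l}=(\Sh-1)G$ with $a_l\in\K$ and $G\in\K(u)$. Then
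\[
G=\sum_{a=0}^{P-1}\frac{N_a(z)}{D(z)}\,\Sh^aF_m ,
\]
where $D$ is evaluated at $t=q^{m-1}$, and the $N_a$ are Laurent polynomials over $\K$ with exponents in $[-C,C]$.
\end{lemma}

In the proof, ``bounded'' and $O(1)$ mean bounded independently of $m$ and of the $a_l$.

\subsubsection{Local conditions on the primitive}
By Lemmas~\ref{lem:lattice} and~\ref{lem:reduction}, $G$ has poles on the grid only for $|j|\leq k+N$. The pole of $G^{[j]}_J$ has order at most $|J|-1$ for $J\neq\emptyset$, and $G^{[j]}_\emptyset$ has no pole. We claim that
\begin{align}\label{eq:Glattice}
G^{[j]}\in\Lambda^+\qquad\text{for }|j|\leq k .
\end{align}
It remains to show that $G^{[j]}_\emptyset(0)=0$ for these $j$.

Since $H^{[j]}_\emptyset(0)=0$ for $|j|\leq k$, the value $G^{[j]}_\emptyset(0)$ is independent of $j$ in the range $-k-1\leq j\leq k$. From $\iota H=H$ we get $(\Sh-1)(-\Sh^{-1}\iota G)=H$, and hence $\iota G=-\Sh G$. By \eqref{eq:iota}, this gives $G^{[0]}_\emptyset(0)=-G^{[-1]}_\emptyset(0)$. So the common value is zero, and \eqref{eq:Glattice} follows.

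At $u=0$ the function $G$ has the order of $H$, which is at least $m\nu-O(1)$. By $\iota G=-\Sh G$, the same bound holds at infinity.

\subsubsection{Counting zeros and poles}
For $G_0,\dots,G_{P-1}\in\K(u)$, let $\Det(G_0,\dots,G_{P-1})\in\K(z)$ be the determinant of the coordinates of $q^{m^2\nu^2/4P}u^{-m\nu}G_a$ in the basis $1,u,\dots,u^{P-1}$ of $\K(u)$ over $\K(z)$. We take $G_a=\Sh^aF_m$, possibly with one of these functions replaced by $G$. Then $\Det$ has order at least $-O(1)$ at $z=0$, and it is $O(z^{-2m\nu+O(1)})$ at infinity.

The points over $z=(-1)^eq^{j/2}$ are the grid points with $n\equiv e\pmod2$. Near this value of $z$, $\Det$ is a unit times $\det\big(G_a^{[j]}(n;\eta)\big)_{a,\,n\equiv e}$. For $|j|\leq k-P$, all columns belong to $\Lambda^+$, by Lemma~\ref{lem:lattice} and \eqref{eq:Glattice}. So $\Det$ has order at least
\[
o_e=\sum_J(1-|J|)\dim V_J^e ,
\]
where $V_J^e\subset V_J$ consists of the functions supported on $n\equiv e$. By \eqref{eq:dims}, $o_0+o_1=-\nu$. Therefore
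\[
E=\prod_{e=0,1}\ \prod_{|j|\leq k}\big(1-(-1)^eq^{j/2}z\big)^{o_e}
\]
has degree $-(2m-1)\nu$.

It follows that $\Det/E$ has poles of bounded order at $0$ and $\infty$. Its other poles lie at $z^2=q^j$ with $|j|-k$ bounded, and they have bounded order as well. For a suitable constant $C'$, they are cleared by
\[
B=\prod_{|l|\leq C'}\big((1-q^ltz^2)(1-q^lt^{-1}z^2)\big)^{C'},\qquad t=q^k .
\]
So $B\Det/E$ is a Laurent polynomial with bounded exponents.

\subsubsection{The common denominator}
Put $D=B\Det(F_m,\Sh F_m,\dots,\Sh^{P-1}F_m)/E$. By the $q$-binomial theorem,
\[
\prod_{|j|\leq k}(1-q^{j/2}z)=\frac{(t^{-1/2}z;q^{1/2})_\infty}{(q^{1/2}t^{1/2}z;q^{1/2})_\infty}
\]
has Taylor coefficients in $\K[\tau^{\pm1}]$. Together with \eqref{eq:F}, this shows that $D$ is the value at $t=q^{m-1}$ of a fixed series in $\K[\tau^{\pm1}][[z]]$. The constant term of this series is a monomial, since the matrix of coordinates is triangular at $z=0$.

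The coefficients beyond a fixed degree vanish for all large integers $m$, and so they vanish identically in $\tau$. Hence the series is a polynomial. Cramer's rule now gives Lemma~\ref{lem:bounded}.

\subsection{Passage to arbitrary \texorpdfstring{$t$}{t}}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $N=R$ and $g_a=N_a/D$ in \eqref{eq:cert}. Regard the $a_l$ and the coefficients of the $N_a$ as unknowns. Comparing powers of $u$ gives a homogeneous linear system over $\K[\tau^{\pm1}]$ in finitely many unknowns.

By Corollary~\ref{cor:exact} and Lemma~\ref{lem:bounded}, this system has a nonzero solution at infinitely many values of $\tau$. Its maximal minors therefore vanish identically, and it has a nonzero solution over $\K(\tau)$. In this solution the $a_l$ are not all zero. Indeed, $\Sh-1$ is injective, and the $\Sh^aF_m$ are independent over rational functions of $z$, because their orders at $u=0$ are distinct modulo $P$.

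For generic real $q\in(0,1)$ and $t>0$, all series in \eqref{eq:cert} converge near $u=0$. Applying $\cL$ gives $\sum_la_lZ(q,q^lt)=0$. Clear denominators, separate the exponents of $q$ and $t$ modulo $1$, and expand the coefficients in a basis of $\mathbb C$ over $\mathbb Q$. Since $Z$ has integer exponents and coefficients, this yields a nontrivial equation over $\mathbb Q[q,t]$.

Now let any equation \eqref{eq:main} be given. For large integers $m$, the function $\sum_la_l(q,q^{m-1})F_{m+l}$ is annihilated by $\cL$, so it is exact by Corollary~\ref{cor:exact}. Repeat the argument above, with the left side of \eqref{eq:cert} multiplied by a single unknown. As before, this unknown is nonzero in a nonzero solution, and we obtain \eqref{eq:cert}.
\end{proof}

\section{Minimality of the order}\label{sec:lower}

\subsection{Structure of the argument}
Fix an equation \eqref{eq:main} of order $N$ with $a_0a_N\neq0$. We prove that $N\geq R$. Throughout this section $m=-k$ is a negative integer with $k$ large.

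The $\K$-valued sequences $(s_m)$ that satisfy
\begin{align}\label{eq:rec}
\sum_{l=0}^Na_l(q,q^{m-1})\,s_{m+l}=0
\end{align}
for all sufficiently negative $m$ form a space of dimension $N$. We construct $R$ such sequences, and then compare their sizes near $q=1$ to show that they are independent.

\subsection{Solutions at negative parameters}
By Lemma~\ref{lem:lattice}, $\res F_m$ can only be a multiple of $\eta^{-1}$ in the component $J=\emptyset$. This is excluded by \eqref{eq:parity}. So Lemma~\ref{lem:reduction} gives
\begin{align}\label{eq:neg}
F_m=Z_m+(\Sh-1)G_m,\qquad Z_m=Z(q,q^{m-1})\in\K,\quad G_m\in\K(u).
\end{align}
For $J\neq\emptyset$, the germs $(G_m)^{[j]}_J$ have no poles. The sequence $Z_m$ solves \eqref{eq:rec}.

\begin{lemma}\label{lem:solutions}
Let $\lambda$ be a $\K$-linear functional on $V((\eta))$ that vanishes on $\Lambda^-$. Then $s_m=\lambda(G_m^{[0]})$ solves \eqref{eq:rec}.
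\end{lemma}

\begin{proof}
For large $k$ we can specialize \eqref{eq:cert} at $t=q^{m-1}$. It becomes $H=(\Sh-1)G$, with $H=\sum_la_lF_{m+l}$ and $G=\sum_ag_a\Sh^aF_m$. By \eqref{eq:neg} and injectivity of $\Sh-1$, we have $G=\sum_la_lG_{m+l}$.

The number of poles of the $g_a$ is bounded independently of $m$. So there is a $j_0$ with $0\leq j_0\leq k/2$ such that no $g_a$ has a pole at $z=\pm q^{j_0/2}$. Multiplication by a function of $z$ that is regular at these points preserves $\Lambda^-$. Hence $G^{[j_0]}\in\Lambda^-$ by Lemma~\ref{lem:lattice}, and
\[
G^{[0]}=G^{[j_0]}+\sum_{j=1}^{j_0}H^{[j]}\in\Lambda^- .
\]
Applying $\lambda$ finishes the proof.
\end{proof}

We use the functionals
\begin{align}\label{eq:functionals}
\lambda_{w,b}(X)=\sum_{n\in\mathbb Z/2P}w(n)\,[\eta^b]X(n;\eta).
\end{align}
Here $|J|\geq3$, the vector $w$ runs over a basis of $V_J$ with complex values, and $b\in\{|J|-3,|J|-5,\dots\}$ is nonnegative. They vanish on $\Lambda^-$, and there are $R-1$ of them. Note that $w(n)=0$ whenever $p_i\mid n$ for some $i\in J$, because $\sigma_i$ fixes such $n$.

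Suppose that $N<R$. Then there are a $\K$-linear combination $\lambda=\sum v_{w,b}\lambda_{w,b}$ and a scalar $v_0\in\K$, not both zero, with
\begin{align}\label{eq:dependence}
\lambda(G_m^{[0]})=v_0Z_m\qquad\text{for all large }k .
\end{align}
We will see that $Z_m\neq0$, so $\lambda\neq0$.

Now let $q=e^{\epsilon}$ with $\epsilon>0$ small, that is, $h=-\epsilon$. Since $G_m$ is rational, the Gaussian factor in \eqref{eq:germ} makes $\lambda(G_m^{[j]})$ tend to zero as $j\to+\infty$. Apply $\lambda$ to the germs of \eqref{eq:neg} and sum over $j\geq1$. The terms with $j\leq k$ on the left vanish by Lemma~\ref{lem:lattice}. Using \eqref{eq:dependence}, we obtain
\begin{align}\label{eq:key}
\sum_{j>k}\lambda(F_m^{[j]})=Z_m\,\Xi,\qquad \Xi=v_0+\sum_{j\geq1}\chi(j)\,e^{-\epsilon j^2/4P},
\end{align}
where
\[
\chi(j)=\sum_{w,b}v_{w,b}\,\frac{(-\I j/P)^b}{b!}\sum_nw(n)\zeta^{-nj}.
\]
The function $\Xi$ does not depend on $m$. The quasi-polynomial $\chi$ is nonzero, because $\lambda\neq0$. It is odd, because the inner sum has parity $(-1)^{|J|}$ and $b\equiv|J|-1\pmod2$. It has no component of frequency zero, because $w(0)=0$.

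\subsection{Two estimates}

\begin{lemma}\label{lem:estimates}
Fix $k$. Then $Z_m$ has a pole of order exactly $k$ at $h=0$. As $\epsilon\to0^+$, the left side of \eqref{eq:key} is $O(\epsilon^{-C})$, where the exponent $C$ does not depend on $k$.
\end{lemma}

\begin{proof}
The order of $Z_m\in\K$ can be computed for $h>0$. In \eqref{eq:LF}, move the contour to $\mathbb R+\I\sqrt h$ and put $\theta=\sqrt h\,s$. On this contour $|\phi|\geq c\,h^k$ for some $c>0$. By Lemma~\ref{lem:limit}, the $f_i$ are bounded there, and they have nonzero limits at $\theta=h=0$. By dominated convergence, $h^kZ_m$ tends to a nonzero multiple of
\[
\int_{\mathbb R+\I}e^{-s^2/P}s^{-2k}\,ds .
\]
Integration by parts shows that this is a nonzero multiple of the Gaussian integral.

For the second statement, take $n$ in the support of some $w$. At least three of the $p_i$ do not divide $n$. Let $j>k$, $|\eta|\leq\epsilon/4$ and $\theta=\pi n+\I hj/2+\eta$. In the following bounds the constants may depend on $k$.

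All $f_i(\theta)$ are $O(e^{C_k\epsilon j})$. By Lemma~\ref{lem:limit}, three of them are $O((\epsilon j)^ke^{C_k\epsilon j})$. From $|\sin x|\geq|\operatorname{Im}x|$ we get $|\phi(\theta)|\geq c_k(\epsilon j)^{2k}$. After increasing $C_k$, this gives $F_m(\theta)=O(e^{C_k\epsilon j})$, and Cauchy's estimate yields
\[
\lambda_{w,b}(F_m^{[j]})=O\big(\epsilon^{-b}e^{-\epsilon j^2/4P+C_k\epsilon j}\big).
\]
The sum over $j$ is $O(\epsilon^{-b-1/2})$. The exponents $b$ and the pole orders of the $v_{w,b}$ at $\epsilon=0$ do not depend on $k$.
\end{proof}

By \eqref{eq:key}, $\Xi=O(\epsilon^{k-C})$ for every large $k$. So $\Xi$ vanishes to all orders as $\epsilon\to0^+$.

\subsection{Divergence of the false theta series}
The next lemma contradicts this conclusion, and so completes the proof of Theorem~\ref{thm:main}. Its proof uses the standard integral representation of false theta functions, cf.~\cite{LZ99,AnM22}.

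\begin{lemma}
Let $\chi\neq0$ be an odd quasi-polynomial of period $2P$ with no component of frequency zero. Assume that its coefficients and $v_0$ are meromorphic at $\epsilon=0$. Then the function $\Xi$ in \eqref{eq:key} has a nonzero asymptotic expansion as $\epsilon\to0^+$.
\end{lemma}

\begin{proof}
The series $g(s)=\sum_{j\geq1}\chi(j)e^{\I js}$ is a rational function of $e^{\I s}$. It is even in $s$ because $\chi$ is odd. Its poles lie in $\frac\pi P\mathbb Z$, and it is regular at $s=0$. We have
\begin{align}\label{eq:mordell}
\Xi=v_0+\sqrt{\frac P{\pi\epsilon}}\int e^{-Ps^2/\epsilon}g(s)\,ds ,
\end{align}
where the contour runs through $0$ and passes slightly above the rest of the real axis. The asymptotic expansion of $\Xi$ is obtained from the Taylor series of $g$ at $0$.

Let $\Xi_\pm$ be given by \eqref{eq:mordell} with the contours $e^{\pm\pi\I/8}\mathbb R$. If the coefficients of $\chi$ are constant, the substitution $\xi=Ps^2$ exhibits $\Xi_\pm$ as the Borel sums of this expansion in the directions $\pm\pi/4$. Borel summation is linear over convergent Laurent series \cite[Chapter 6]{Bal00}, so the same holds in general.

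Suppose that the expansion is zero. Then $\Xi_+=\Xi_-=0$, and taking the difference gives
\[
0=\sum_{n\geq1}\Res_{s=\pi n/P}e^{-Ps^2/\epsilon}g(s)=\sum_{n\geq1}e^{-\pi^2n^2/P\epsilon}\,\varrho_n(\epsilon).
\]
Here $\varrho_n$ is meromorphic at $\epsilon=0$ and is bounded by a fixed power of $n/\epsilon$. The first nonzero term would dominate the sum, so all $\varrho_n$ vanish.

On a residue class modulo $2P$, $\varrho_n$ is a polynomial in $n$. If $g$ has a pole on this class, the leading coefficient of that polynomial is a nonzero multiple of the leading polar coefficient of $g$. Hence $g$ has no poles. Being even and tending to zero as $\operatorname{Im}s\to+\infty$, it vanishes identically. This contradicts $\chi\neq0$.
\end{proof}

\section{Classical limit vs flat connections}\label{sec:classical}

Let $r=3$ and $m=k+1\geq1$. We prove Theorem~\ref{thm:classical} by exhibiting solutions along $t=q^k$ with known leading terms in $h$.

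Since $(q^{k+1};q)_\infty=(q)_\infty/(q)_k$, every solution $s_k$ of the minimal equation for $Z$ along $t=q^k$ gives a solution $(q)_ks_k$ of the normalized equation. Recall that $(q)_k\sim k!\,h^k$.

\subsection{The trivial connection}
Each $f_i$ vanishes at $\theta=\I hj/2$ for $|j|\leq k$. By Lemma~\ref{lem:limit}, near $(\theta,h)=(0,0)$ the function $F_m$ is a unit times $\theta\prod_{|j|\leq k}(\theta-\I hj/2)$. Rescaling \eqref{eq:LF} as in Lemma~\ref{lem:estimates} shows that $h^{-k-1}Z(q,q^k)$ has a nonzero limit as $h\to0^+$.

The corresponding normalized solution thus has order exactly $h^{2k+1}$. The coefficient of $h^{d+2k+1}$ in the normalized equation then gives $\alpha_0(k)=0$. So $y=0$ is a root.

\subsection{The irreducible connections}
Fix $n$ divisible by none of the $p_i$. Put $\omega_i=e^{\pi\I n\beta_i/p_i}$ and $\zeta_i=e^{\pi\I n/p_i}$. We have $\beta_i/p_i\equiv c_i$ modulo $\mathbb Z$, and $\omega_1\omega_2\omega_3=\zeta^{-n}$. With $x_i=\omega_i+\omega_i^{-1}$, the Fricke identity gives
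\[
\tr\rho_n([B_1,B_2])-2=\Gamma:=x_1^2+x_2^2+x_3^2-x_1x_2x_3-4 .
\]
As a Laurent polynomial in the $\omega_i$, $\Gamma$ is a monomial times the product of the four factors $1-\omega_1^{\pm1}\omega_2^{\pm1}\omega_3$. None of them vanishes at our values, so $y_\rho\neq0$.

Let $s_k$ be the coefficient of $\eta^{-1}$ in $(\res F_{k+1})(n)$. By Corollary~\ref{cor:exact}, this sequence solves the minimal equation. We show that
\begin{align}\label{eq:leading}
\lim_{h\to0}(q)_ks_k=\gamma\,y_\rho^k,\qquad\text{with }\gamma\neq0\text{ independent of }k .
\end{align}
The coefficient of $h^d$ in the normalized equation then reads $\sum_l\alpha_l(k)y_\rho^l=0$. The last assertion of Theorem~\ref{thm:classical} follows by counting roots.

\subsubsection{Rescaling near a string}
The limit of $h^{-k}\kappa(\omega,q^{\xi/2})$ is the polynomial
\[
U(\xi;\omega)=\sum_{a=0}^k(-1)^a\binom ka\omega^{2a-k}\prod_{l=k-a+1}^k(\xi-l)\prod_{l=a+1}^k(\xi+l).
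\]
Its leading term is $(\omega^{-1}-\omega)^k\xi^k$. By \eqref{eq:kappaqi}, it satisfies $\omega^jU(j;\omega)=\omega^{-j}U(-j;\omega)$ for $|j|\leq k$. By Lemma~\ref{lem:exp}, these conditions determine a polynomial of degree $k$ up to a scalar when $\omega^2\neq1$.

Put $\theta=\pi n+\I h\xi/2$ and $\Pi(\xi)=\prod_{|j|\leq k}(\xi-j)$. Equation~\eqref{eq:qi} and Lemma~\ref{lem:limit} give, to leading order in $h$,
\[
f_i\sim(-1)^{nk}h^k(\zeta_i^{-1}-\zeta_i)^{k+1}\frac{U(\xi;\omega_i)}{(\omega_i^{-1}-\omega_i)^k},\qquad
W\sim(-1)^nh^{-4k-1}\frac{\xi}{\Pi(\xi)^2}.
\]
Consequently,
\begin{align}\label{eq:sk}
s_k\sim\frac\I2\,(-1)^{n(k+1)}h^{-k}\,\Theta_k\prod_{i=1}^3\frac{(\zeta_i^{-1}-\zeta_i)^{k+1}}{(\omega_i^{-1}-\omega_i)^k},
\end{align}
where
\[
\Theta_k=\sum_{|j|\leq k}(\omega_1\omega_2\omega_3)^j\Res_{\xi=j}\frac{\xi\prod_iU(\xi;\omega_i)}{\Pi(\xi)^2}.
\]

\subsubsection{Evaluation of the sum}
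Regard $\Theta_k$ as a Laurent polynomial in independent variables $\omega_i$. Its exponents in each variable lie in $[-2k,2k]$. We claim that $\Theta_k=(-\Gamma)^k/k!$.

Put $\widetilde U_i(\xi)=\omega_i^\xi U(\xi;\omega_i)$, for a choice of $\log\omega_i$. The double-pole coefficients of $\xi\prod_i\widetilde U_i/\Pi^2$ at $j$ and $-j$ are opposite. Therefore
\[
\Theta_k=\frac1{2\pi\I}\oint\frac{\xi\,\widetilde U_1\widetilde U_2\widetilde U_3}{\Pi^2}\,d\xi ,
\]
where the contour is a large circle centered at $0$.

Split each $\widetilde U_i$ into its even and odd parts. The odd part is divisible by $\Pi$, so the terms with at least two odd parts are entire. The terms with exactly one odd part are even in $\xi$, and they integrate to zero. Only the product of the even parts contributes. Since $U(-\xi;\omega)=U(\xi;\omega^{-1})$, this shows that $\Theta_k$ is invariant under each inversion $\omega_i\mapsto\omega_i^{-1}$.

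Now let $\omega_1\omega_2\omega_3=e^\varepsilon$ with $\varepsilon$ small. Expanding the integrand at $\xi=\infty$, and expanding $\Gamma$ in $\varepsilon$, gives
\[
\Theta_k=\frac{\varepsilon^k}{k!}\prod_i(\omega_i^{-1}-\omega_i)^k+O(\varepsilon^{k+1}),\qquad
\Gamma=-\varepsilon\prod_i(\omega_i^{-1}-\omega_i)+O(\varepsilon^2).
\]
By the invariance, $\Theta_k$ vanishes to order at least $k$ on all four components of $\Gamma=0$. So it is divisible by $\Gamma^k$. The quotient is constant by the bound on exponents, and the last display shows that it equals $(-1)^k/k!$.

Substituting into \eqref{eq:sk} gives \eqref{eq:leading}, with $y_\rho$ as in \eqref{eq:yrho}. This proves Theorem~\ref{thm:classical}.

\appendix

\section{The Brieskorn sphere \texorpdfstring{$\Sigma(2,3,7)$}{Sigma(2,3,7)}}

For $\Sigma(2,3,7)$ we have $R=4$. Pei's closed formula \cite[(1.9)]{Pei26} gives
\[
\widetilde Z=\frac{Z(q,t)}{(qt)_\infty}=\sum_{a\geq0}T_a,\qquad T_a=\frac{(-1)^aq^{a(a+1)/2}}{(q)_{2a}\,(q^{a+1}t)_\infty}.
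\]
Let $\hat y$ be the shift $t\mapsto qt$, and put $\hat w=(qt)^{-1}(1-\hat y)$. Then $\hat wT_a=q^aT_a$, and
\[
(1-q^{2a-1})(1-q^{2a})T_a=-q^a(1-q^at)T_{a-1}.
\]
Summing over $a$ yields
\[
\big((1-q^{-1}\hat w^2)(1-\hat w^2)+q\hat w-q^2t\,\hat w^2\big)\widetilde Z=0 .
\]
This equation has order four, and it is minimal by Theorem~\ref{thm:main}. At $q=t=1$ we have $w=1-y$, and the symbol factors as
\[
(w-1)(w^3+w^2-2w-1).
\]
Its roots are $y=0$ and $y=1-2\cos(2\pi n/7)$ for $n=1,3,5$.

On the other hand, take $(\beta_1,\beta_2,\beta_3)=(-1,1,1)$ and $n=1,5,11$. Then $x_1=0$ and $x_2^2=1$, so $\Gamma=2\cos(2\pi n/7)-1$. The product of the ratios of sines in \eqref{eq:yrho} is $-1$. Hence $y_\rho=1-2\cos(2\pi n/7)$, and these are the same three nonzero roots.

\end{document}
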